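\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Negative edge labels and alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

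\begin{document}

\begin{abstract}
The hyperbolic structure on an alternating link complement is encoded by complex labels on the crossings and edges of its diagram. Thistlethwaite and Tsvietkova conjectured that every edge label has non-negative imaginary part. We disprove this conjecture, and show that it fails for all but an exponentially small fraction of prime reduced alternating knot diagrams. In our examples, two triangular faces of a checkerboard polyhedron meet at a dihedral angle greater than $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

An alternating diagram cuts its link complement into two ideal polyhedra, and much of what is known about the geometry of alternating links comes from assigning them a convenient shape. Champanerkar, Kofman and Purcell~\cite{CKP} make every dihedral angle a right angle. This yields a link invariant and a lower bound on volume, but in general it does not yield the complete hyperbolic structure. One is led to ask: What does alternation force on the \emph{true} shape of the polyhedra?

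Thistlethwaite and Tsvietkova~\cite{TT} gave this question a precise form. They describe the complete structure by complex labels on the crossings and edges of the diagram. The label of an edge is the displacement, along the cusp, between the geodesic arcs at its two crossings. They proved that the edge labels of a region with at least three sides are non-zero, and they proposed the following.

\begin{conjecture}[{\cite[Conjecture~3.2]{TT}}]\label{Conj:TT}
In a reduced alternating diagram of a hyperbolic link, every edge label has non-negative imaginary part.
\end{conjecture}

The conjecture says that the crossings occur along the cusp in the same order as they occur along the diagram. It is the diagrammatic counterpart of the positive orientation of the tetrahedra in a geometric triangulation. For an edge between two triangular regions, it says that the dihedral angle, which is $\pi/2$ in the model of~\cite{CKP}, is at most $\pi$ in the complete structure (Remark~\ref{Rem:Angle}).

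Call an edge \emph{negative} if its labels have negative imaginary part. In this paper we show that negative edges exist, and that a typical large diagram has many of them.

\begin{named}{Theorem~\ref{Thm:Main}}
Infinitely many hyperbolic knots have a prime reduced alternating diagram with a negative edge. The edge can be taken to lie between two triangular regions.
\end{named}

\begin{named}{Theorem~\ref{Thm:Generic}}
There are constants $c>0$ and $\theta<1$ such that the following holds for all large $n$. Among the prime reduced alternating knot diagrams with $n$ crossings, all but a fraction at most $\theta^n$ represent hyperbolic knots and have at least $cn$ negative edges.
\end{named}

\subsection*{Algebra}
Following Riley, the holonomy of a link can be described by one vector in $\CC^2$ for each arc of the diagram; see also Inoue and Kabaya~\cite{IK}. In Section~\ref{Sec:algebra}, we use these vectors to find a borderline case of Conjecture~\ref{Conj:TT}. When a strand passes over and then under two strands that are highly twisted on both sides of it, the label between the two crossings tends to a real number.

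\subsection*{Geometry}
Adams~\cite{Adams85,Adams86} showed that a circle around two strands of an alternating diagram gives a hyperbolic link, and that such links can be added along twice-punctured disks. The cusp shape of the circle is additive, and its real part measures twisting. In Section~\ref{Sec:geometry}, we show that an alternating tangle can twist \emph{against} the direction of its own crossings. In Section~\ref{Sec:negative}, we use such a tangle, together with hyperbolic Dehn filling~\cite{Thurston,NZ}, to push the borderline label to the negative side.

\subsection*{Combinatorics}
In Section~\ref{Sec:combinatorics}, the uniform filling theorems of \cite{HK,BB,FPS} give a single tangle that forces a negative edge in every alternating knot diagram containing it. Theorem~\ref{Thm:Generic} then follows by the counting method of Bender, Gao and Richmond~\cite{BGR}, which Chapman~\cite{Chapman} has applied to alternating knots.

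\vspace{.1in}

Our examples do not decide whether crossing arcs are isotopic to geodesics \cite[Conjecture~5.11]{FKP}. That is known for two-bridge links~\cite[Appendix~B]{GF} and for certain closed alternating braids~\cite{Tsvietkova}. Nor do they decide the conjecture of~\cite{CKP} that no knot is right-angled.

\section{Algebra}\label{Sec:algebra}

\subsection{Background on edge labels}
Diagrams lie on the oriented $2$--sphere, and prime diagrams are connected. Holonomy representations always come from orientation-preserving developing maps. By Menasco~\cite{Menasco}, a prime reduced alternating diagram represents a hyperbolic link unless it is a closed $2$--braid.

A \emph{crossing arc} runs vertically from the overstrand to the understrand at a crossing. In a reduced alternating diagram of a hyperbolic link, every crossing arc is homotopic to a geodesic \cite{TT,SY}. Equivalently, the Wirtinger generators of the overstrand and the understrand do not commute.

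Orient the link, and let $e$ be an edge running from a crossing $x$ to a crossing $x'$. Push $e$ onto the cusp torus, attach the two crossing arcs, and lift to $\HH^3$ with the cusp at $\infty$. Choose coordinates in which a meridian is $z\mapsto z+1$ and the longitude has positive imaginary part. The geodesics homotopic to the two arcs end at points $z_x,z_{x'}\in\CC$, and $z_{x'}-z_x$ is a \emph{label} of $e$. Pushing $e$ to its other side changes the label by an integer. Thus
\[ h(e)=\Im(z_{x'}-z_x) \]
is well defined, and it does not depend on the orientation of the link. The edge is \emph{negative} if $h(e)<0$.

\subsection{Meridians as vectors}
For $s,t\in\CC^2$, write $\ip st=\det(s,t)$, and for $s\ne0$ define
\[ P_s(t)=t+2\ip st s. \]
Every parabolic element of $\mathrm{PSL}(2,\CC)$ is represented by some $P_s$, and $s$ is unique up to sign. We call $s$ its \emph{vector}. We have $AP_sA^{-1}=P_{As}$ for $A\in\mathrm{SL}(2,\CC)$. Multiplying matrices in the basis $s,t$ gives
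\begin{equation}\label{Eqn:Trace}
\tr(P_sP_t)=2-4\ip st^2,
\end{equation}
\begin{equation}\label{Eqn:Product}
P_sP_t=-P_{s+t}^{-1}\qquad\text{if }\ip st=1.
\end{equation}

Braids are read downward. At each level of a $3$--braid, let $g_1,g_2,g_3$ be the Wirtinger generators, based in front of the diagram. Our convention is that
\begin{align*}
\sigma_i&\colon\ (g_i,g_{i+1})\mapsto(g_ig_{i+1}g_i^{-1},\,g_i),\\
\sigma_i^{-1}&\colon\ (g_i,g_{i+1})\mapsto(g_{i+1},\,g_{i+1}^{-1}g_ig_{i+1}).
\end{align*}
Any tangle placed on strands $i$ and $i+1$ preserves the product $g_ig_{i+1}$. At a crossing, the geodesic homotopic to the crossing arc joins the fixed points of the generators of the overstrand and the understrand.

Suppose now that a diagram contains the braid $\sigma_2^{-1}\sigma_1$, and let $e$ be the edge joining these two crossings. Let $s_1,s_2,s_3$ be the vectors of the generators just above the braid. Between the crossings the vectors are $(s_1,\,s_3,\,P_{s_3}^{-1}s_2)$, and just below they are $(P_{s_1}s_3,\,s_1,\,P_{s_3}^{-1}s_2)$. Set
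\[ \alpha=\ip{s_1}{s_2},\qquad \beta=\ip{s_1}{P_{s_3}^{-1}s_2}. \]
By \eqref{Eqn:Trace}, the product $g_1g_2$ above the braid has trace $\pm(2-4\alpha^2)$, and the product $g_2g_3$ below it has trace $\pm(2-4\beta^2)$.

\begin{lemma}\label{Lem:Label}
Suppose $\ip{s_1}{s_3}$ and $\ip{s_2}{s_3}$ are non-zero. Then $\beta\neq\alpha$, and
\[ h(e)=\epsilon\,\Im\frac{\alpha}{\beta-\alpha}, \]
where $\epsilon=\pm1$ depends only on our orientation conventions.
\end{lemma}

\begin{proof}
Conjugate so that $P_{s_3}$ acts by $z\mapsto z+1$. Write $s_j=\lambda_j(z_j,1)$ with $\lambda_j\neq0$, for $j=1,2$. Then
\[ \alpha=\lambda_1\lambda_2(z_1-z_2),\qquad \beta=\lambda_1\lambda_2(z_1-z_2+1). \]
Hence $\beta\ne\alpha$ and $z_1-z_2=\alpha/(\beta-\alpha)$. The edge $e$ has vector $s_3$, and the arcs at its first and second crossings end at $z_2$ and $z_1$. Finally, the sign of the imaginary part of the longitude in these coordinates is determined by the orientation of $S^3$ and by our rule for orienting meridians.
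\end{proof}

If $\alpha^2=\beta^2=1$, then $\beta=-\alpha$ and $z_1-z_2=-1/2$. This is the borderline case $h(e)=0$.

\begin{remark}\label{Rem:Angle}
Suppose the regions on both sides of $e$ are triangles. The corresponding faces of the upper checkerboard polyhedron straighten to the ideal triangles $(\infty,z_2,z_1)$ and $(\infty,z_1,z_2-1)$. The polyhedron lies on the side of the broken line $z_2,\,z_1,\,z_2-1$ from which the strand arrives. So its dihedral angle along $e$ exceeds $\pi$ exactly when $e$ is negative.
\end{remark}

\section{Geometry}\label{Sec:geometry}

\subsection{Background on belts}
A \emph{belt} is an unknotted circle, perpendicular to the projection sphere, that bounds a vertical disk punctured twice by the link. It passes through two regions of the same checkerboard colour. We use the following two theorems.

\begin{theorem}[Adams]\label{Thm:Adams}
\mbox{}
\begin{enumerate}
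\item Let $D$ be a prime reduced alternating diagram that is not a closed $2$--braid. Add belts bounding disjoint disks, so that each belt passes through two distinct regions and no two belts use the same pair of regions. Then the resulting link is hyperbolic \textup{(\cite{Adams86}, \cite[Theorem~2.1]{Adams17})}.
\item In a hyperbolic link complement, a twice-punctured disk bounded by a component is isotopic to a totally geodesic surface. All such surfaces are isometric \textup{\cite{Adams85}}.
\end{enumerate}
\end{theorem}

The \emph{shape} of a belt in a hyperbolic link is the ratio $\tau$ of the complex translation lengths of its meridian and its longitude, with the sign chosen so that $\Im\tau>0$.

\begin{theorem}[Thurston~\cite{Thurston}, Neumann--Zagier~\cite{NZ}]\label{Thm:Filling}
Let $N$ be a cusped hyperbolic $3$--manifold of finite volume.
\begin{enumerate}
\item Fill some of the cusps along slopes that tend to infinity. The results are eventually hyperbolic, and their holonomy representations converge to that of $N$ up to conjugacy.
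\item The same holds for the orbifolds obtained by filling one cusp along $L$ times its meridian, as $L\to\infty$. If this cusp has shape $\tau$, then the complex length $u_L$ of its longitude satisfies $L^2u_L^2\to-4\pi^2/\tau^2$.
\end{enumerate}
\end{theorem}

In (2), the meridian has complex length $\pm2\pi i/L$, and the ratio of the two complex lengths tends to $\pm\tau$.

\subsection{Shapes of tangles}
A \emph{tangle} is a diagram in a rectangle, with two ends on the top side and two on the bottom. It may have closed components. Tangles are multiplied by stacking and closed like braids, and $\sigma$ denotes the positive crossing.

\begin{definition}
A tangle $Y$ is \emph{positive} if the closure of $Y\sigma$ is a prime reduced alternating diagram, and \emph{negative} if its mirror image is positive. It is \emph{hyperbolic} if its closure, together with the belt forming the axis of the closure, is a hyperbolic link. In that case $\tau(Y)$ denotes the shape of this belt.
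\end{definition}

A diagram is prime and reduced exactly when its Tait graph is non-separable, and stacking tangles joins their Tait graphs in parallel. Hence a product of two or more positive tangles is positive, and its closure is prime, reduced and alternating. The same holds for negative tangles. Conversely, cutting a diagram along the disk of a belt presents it as the closure of a tangle.

If $Y$ is hyperbolic, let $E(Y)$ be the manifold with totally geodesic boundary obtained by cutting along the disk of the belt.

\begin{lemma}\label{Lem:Sum}
If $Y$ and $Y'$ are hyperbolic tangles, then so are $YY'$, $Y\sigma^{\pm1}$ and the mirror image $\overline Y$. Moreover,
\[ \tau(YY')=\tau(Y)+\tau(Y'),\qquad \tau(\overline Y)=-\overline{\tau(Y)}. \]
Passing from $Y$ to $Y\sigma^{\pm1}$ does not change the shape of any other belt disjoint from the disk.
\end{lemma}

\begin{proof}
By Theorem~\ref{Thm:Adams}(2), the pieces $E(Y)$ and $E(Y')$ can be glued along their boundaries by isometries, with or without a half twist. This gives hyperbolicity and the last statement.

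In $E(Y)$, the cusp torus of the belt becomes a flat annulus, which we scale to have circumference $1$. On each boundary disk, the simple geodesic from the belt to the left puncture marks a point on the boundary of the annulus. The number $\tau(Y)$ is the displacement between the two marks along the meridian. The gluing for $YY'$ matches marks, so the displacements add. Taking the mirror image conjugates both translation lengths.
\end{proof}

\subsection{Tangles that twist both ways}
Each crossing in a twist region changes the shape of its belt by $\pm1/2$, with the sign given by the handedness of the crossing. So one might expect $\Re\tau$ to have the same sign for all positive tangles. It does not.

\begin{proposition}\label{Prop:BothSigns}
There are positive hyperbolic tangles $Y_+$ and $Y_-$, each consisting of two arcs that join opposite corners, such that
\[ \Re\tau(Y_-)<0<\Re\tau(Y_+). \]
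\end{proposition}

We obtain both tangles from one link. Let $\Lambda$ be the closure of the $3$--braid $\sigma_1$, with five belts $C_1,\dots,C_5$ placed in this order below the crossing. The belts $C_1,C_3,C_5$ encircle strands $2$ and $3$, and the belts $C_2,C_4$ encircle strands $1$ and $2$.

Inserting one crossing at each belt turns the braid into the Borromean braid $(\sigma_1\sigma_2^{-1})^3$. The resulting link is hyperbolic by Theorem~\ref{Thm:Adams}(1), so $\Lambda$ is hyperbolic by Lemma~\ref{Lem:Sum}.

\begin{lemma}\label{Lem:Equal}
The belts $C_2$ and $C_3$ of $\Lambda$ have the same shape, and this shape is not purely imaginary.
\end{lemma}

\begin{proof}
For $1\le j\le4$, let \emph{level $j$} be the level between $C_j$ and $C_{j+1}$, and let $(a_j,q_j,b_j)$ be the vectors of the three generators there. At this level, $g_1g_2$ and $g_2g_3$ are longitudes of the two adjacent belts, so both are parabolic. A strand and a belt belong to different cusps, so their fixed points differ. By \eqref{Eqn:Trace}, we may therefore choose signs so that
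\[ \ip{a_j}{q_j}=\ip{q_j}{b_j}=1. \]
Then $\ip{a_j+b_j}{q_j}=0$, so there is a number $\omega_j$ with
\begin{equation}\label{Eqn:Omega}
a_j+q_j+b_j=\omega_jq_j.
\end{equation}
By \eqref{Eqn:Product}, the vector $a_j+q_j$ gives the fixed point of a belt. It is not parallel to $b_j$, and so $\omega_j\neq0$.

\smallskip
{\bf Passing a belt.} Let $1\le j\le3$. Suppose first that $C_{j+1}$ encircles strands $1$ and $2$. Drop the subscript $j$ and put $p=a+q$. By \eqref{Eqn:Product}, the longitude of the belt acts up to sign by $z\mapsto z+2\ip zp p$. Its meridian, suitably oriented, acts up to sign by $z\mapsto z+t\ip zp p$ for some $t\neq0$, and conjugates the two generators above the belt to those below. So the shape of the belt is $\pm t/2$, and the vectors at level $j+1$ are, up to signs,
\[ (a+tp,\ q-tp,\ b). \]
By \eqref{Eqn:Omega} we have $p=\omega q-b$, so $\ip{q-tp}{b}=1-t\omega$. This must equal $\pm1$, and therefore $t=2/\omega$. The normalized vectors at level $j+1$ are the ones displayed, with the first two negated. In particular,
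\[ q_{j+1}=q-\tfrac2\omega\, b,\qquad a_{j+1}+q_{j+1}+b=2b-\omega q=-\omega q_{j+1}. \]
If $C_{j+1}$ encircles strands $2$ and $3$, the same computation applies with $a$ and $b$ exchanged and $t=-2/\omega$.

In both cases, let $x$ be the outer vector that does not pass through the belt, and let $y$ be the other outer vector at level $j+1$. Then $C_{j+1}$ has shape $\pm1/\omega_j$, and
\begin{equation}\label{Eqn:Step}
\omega_{j+1}=-\omega_j,\qquad q_{j+1}=q_j-\frac2{\omega_j}\,x,\qquad y=(\omega_{j+1}-1)\,q_{j+1}-x.
\end{equation}
Put $\omega=\omega_1$ and $\eta=2/\omega$. The shapes of $C_2$ and $C_3$ are both of the form $\pm\eta/2$. Both have positive imaginary part, so they are equal.

\smallskip
{\bf Closing the braid.} Define the linear function $\phi(z)=\ip{z}{q_1+b_1}$. Applying \eqref{Eqn:Step} three times, and using $\omega\eta=2$, we obtain
\begin{align*}
\phi(q_1)&=1, & \phi(b_1)&=-1,\\
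\phi(q_2)&=1+\eta, & \phi(a_2)&=-(\omega+2+\eta),\\
\phi(q_3)&=-(1+\eta+\eta^2), & \phi(b_3)&=1+\eta^2,\\
\phi(q_4)&=-(1+2\eta+\eta^2+\eta^3), & \phi(a_4)&=\omega+4+4\eta+2\eta^2+\eta^3.
\end{align*}
The strand with vector $a_4$ misses $C_5$, passes over the crossing $\sigma_1$ into the middle position, and then passes through $C_1$. So a meridian of $C_1$ carries $a_4$ to $\pm q_1$. This meridian preserves $\phi$ up to sign, and hence $\phi(a_4)=\pm1$. Multiplying by $\eta$ gives
\[ \eta^4+2\eta^3+4\eta^2+\kappa\eta+2=0,\qquad \kappa\in\{3,5\}. \]
Suppose $\eta=ir$ with $r$ real. The imaginary part of the equation gives $r^2=\kappa/2$. For both values of $\kappa$, the real part is then $r^4-4r^2+2=-7/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:BothSigns}]
Let $\tau$ be the common shape in Lemma~\ref{Lem:Equal}. Insert the crossing $\sigma_2^{-1}$ at $C_1$. By Lemma~\ref{Lem:Sum}, the shapes of $C_2$ and $C_3$ do not change.

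Now fix $j\in\{2,3\}$, and fill the other four belts so as to insert many full twists. We obtain the belt $C_j$ together with the closure of
\[ \sigma_1\,\sigma_2^{-n_1}\sigma_1^{n_2}\,\sigma_2^{-n_3}\sigma_1^{n_4}\,\sigma_2^{-n_5}. \]
Here $n_j=0$, the exponent $n_1$ is large and odd, and the remaining exponents are large and even. By Theorem~\ref{Thm:Filling}(1), this link is hyperbolic, and the shape of $C_j$ is as close to $\tau$ as we wish.

Cut along the disk of $C_j$ to obtain a hyperbolic tangle $Y_j$. The closed braid is a knot that crosses the disk twice in the same direction, so $Y_j$ consists of two arcs joining opposite corners. Setting $n_j=1$ gives a prime reduced alternating diagram. Thus $Y_2$ is positive and $Y_3$ is negative.

So $Y_2$ and $\overline{Y_3}$ are both positive, and their shapes are close to $\tau$ and $-\overline\tau$ respectively. Since $\Re\tau\neq0$, these two tangles are $Y_+$ and $Y_-$ in some order.
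\end{proof}

\section{Negative edges}\label{Sec:negative}

\begin{theorem}\label{Thm:Main}
Infinitely many hyperbolic knots have a prime reduced alternating diagram with a negative edge. The edge can be taken to lie between two triangular regions.
\end{theorem}

\begin{proof}
Let $\epsilon$ be the sign in Lemma~\ref{Lem:Label}. Of the two tangles in Proposition~\ref{Prop:BothSigns}, let $Y$ be the one with $\epsilon\Re\tau(Y)>0$. For $k\ge0$ even and $m\geq1$ odd, let $D(k,m)$ be the closure of
\[ A\ \sigma_2^{-1}\sigma_1\ \sigma_2^{-m}, \]
where $A$ is the tangle $Y^k\sigma$ placed on strands $1$ and $2$. The diagram $D(0,1)$ is the usual diagram of the figure-eight knot, and every $D(k,m)$ is a prime reduced alternating diagram of a hyperbolic knot.

Let $e$ be the edge joining the two middle crossings $\sigma_2^{-1}$ and $\sigma_1$. The regions on both sides of $e$ are triangles. Their third corners are the last crossing of $A$ and the first crossing of $\sigma_2^{-m}$.

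\smallskip
{\bf Step 1: the borderline link.} Let $C$ be a belt around the two strands entering $A$, and let $C'$ be a belt around the two strands leaving $\sigma_2^{-m}$. Let $N_k$ be the complement of $D(k,1)\cup C\cup C'$. By Theorem~\ref{Thm:Adams}(1), $N_0$ is hyperbolic. By Lemma~\ref{Lem:Sum}, so is every $N_k$, and the shape of $C$ in $N_k$ is
\[ \tau_k=\tau_0+k\,\tau(Y). \]
Fix $k$ so large that $\epsilon\Re\tau_k>0$.

At each of the two crossings of $e$, the generators do not commute in the group of the knot $D(k,1)$. This group is a quotient of $\pi_1(N_k)$, so they do not commute in $\pi_1(N_k)$. Hence Lemma~\ref{Lem:Label} applies to $N_k$.

The products $g_1g_2$ above $\sigma_2^{-1}\sigma_1$ and $g_2g_3$ below it are longitudes of $C$ and $C'$. As in the proof of Lemma~\ref{Lem:Equal}, it follows that $\alpha^2=\beta^2=1$. Choose signs so that $\alpha=1$. Since $\beta\neq\alpha$, we have $\beta=-1$.

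\smallskip
{\bf Step 2: perturbation.} Fill $C$ along $L$ times its meridian. For large $L$ this gives a hyperbolic orbifold $O_L$, whose holonomy is close to that of $N_k$. The belt $C'$ is still a cusp, so $\beta=-1$ by continuity. The longitude of $C$ now has complex length $u_L$. So $2-4\alpha^2=-2\cosh(u_L/2)$, again by continuity, and
\[ \alpha=\cosh(u_L/4)=1+\frac{u_L^2}{32}+O(u_L^4). \]
Since $\beta=-1$,
\[ \Im\frac{\alpha}{\beta-\alpha}=-\frac{\Im\alpha}{|1+\alpha|^2}. \]
Theorem~\ref{Thm:Filling}(2) now gives
\begin{equation}\label{Eqn:Limit}
\lim_{L\to\infty}L^2\,\epsilon\,\Im\frac{\alpha}{\beta-\alpha}
=-\frac{\pi^2}{16}\cdot\frac{\epsilon\,\Re\tau_k\,\Im\tau_k}{|\tau_k|^4}\ <\ 0.
\end{equation}

\smallskip
{\bf Step 3: the knots.} Fix a large odd $L$. The $L$--fold cyclic cover of $S^3$ branched over $C$ is again $S^3$. The preimage of $D(k,m)$ is a diagram $D_L(k,m)$, namely the closure of $T^L$, where $T$ is the positive tangle obtained by cutting $D(k,m)$ along the disk of $C$. So $D_L(k,m)$ is prime, reduced and alternating. It is a knot, because $L$ is odd and $D(k,m)$ has linking number $\pm2$ with $C$. The belt $C$ does not pass through either of the two triangles at $e$, so they lift to triangles.

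The belt $C'$ lifts to $L$ belts $C'_1,\dots,C'_L$. The complement of
\begin{equation}\label{Eqn:Cover}
D_L(k,1)\cup C'_1\cup\dots\cup C'_L
\end{equation}
covers $O_L$, and so it is hyperbolic. Each lift of $e$ has the same numbers $\alpha$ and $\beta$ as $e$. By Lemma~\ref{Lem:Label} and \eqref{Eqn:Limit}, each lift of $e$ is negative.

Finally, fill the belts $C_i'$ so as to insert $(m-1)/2$ full twists at each. This gives the knot $D_L(k,m)$. By Theorem~\ref{Thm:Filling}(1), the $L$ lifts of $e$ remain negative for all large $m$. Reduced alternating diagrams have minimal crossing number, so we obtain infinitely many distinct knots.
\end{proof}

\begin{remark}
Using the other tangle of Proposition~\ref{Prop:BothSigns} reverses the sign in \eqref{Eqn:Limit}. So the same edge, in the same surroundings, takes labels on both sides of the real axis. No change of sign convention can repair Conjecture~\ref{Conj:TT}.
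\end{remark}

\section{Combinatorics}\label{Sec:combinatorics}

\subsection{A local obstruction}
The \emph{normalized length} of a slope is its length divided by the square root of the area of its cusp torus. We use the following form of the uniform filling theorem. It combines work of Hodgson--Kerckhoff~\cite{HK} and Brock--Bromberg~\cite{BB}; explicit constants are given by Futer, Purcell and Schleimer \cite[Theorem~1.2 and Section~1.3]{FPS}.

\begin{theorem}\label{Thm:Uniform}
Given $0<\varepsilon\le\log3$ and $J>1$, there is a number $\ell$ with the following property. Let $M$ be obtained from a finite-volume hyperbolic $3$--manifold $N$ by filling one cusp along a slope of normalized length at least $\ell$. Then $M$ is hyperbolic, and the $\varepsilon$--thick part of $N$ has a $J$--bilipschitz embedding in $M$ that is homotopic to the natural inclusion.
\end{theorem}

\begin{proposition}\label{Prop:Pattern}
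There is a negative tangle $P$, consisting of two arcs that join opposite corners, and an edge $e$ of $P$, with the following property. Every prime reduced alternating knot diagram containing $P$ represents a hyperbolic knot, and $e$ is a negative edge of it.
\end{proposition}

\begin{proof}
Start with the link \eqref{Eqn:Cover}, and let $e$ be one of its negative edges. Fill all the belts except $C_1'$, inserting so many full twists that $e$ stays negative. Cutting along the disk of $C_1'$ presents the result as the closure of $W\sigma^{-1}$, where $W$ is a negative hyperbolic tangle containing $e$ and both of its crossings. By Lemma~\ref{Lem:Label}, $h(e)$ is a continuous function of the holonomy restricted to $\pi_1E(W)$. It is negative for the hyperbolic structure on $E(W)$.

Let $V=\overline{Y_+}$, a negative hyperbolic tangle. We claim that $P=WV^j$ has the required property for all large odd $j$. The two arcs of $W$ run from top to bottom without exchanging places, and those of $V$ exchange places. So the arcs of $P$ join opposite corners.

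A prime reduced alternating knot diagram $D$ containing $P$ is the closure of $WV^jS$ for some tangle $S$. It is not a closed $2$--braid, so it represents a hyperbolic knot. Place a belt between $W$ and $V^j$. It passes through two distinct regions, since otherwise a simple closed curve meeting $D$ twice would separate $W$ from $V^j$. By Theorem~\ref{Thm:Adams}(1), the complement $N$ of $D$ and this belt is hyperbolic.

The belt bounds a twice-punctured disk between any two consecutive factors of $WV^jS$. By Theorem~\ref{Thm:Adams}(2), these disks can be made totally geodesic, and they stay disjoint unless they are parallel. By Mostow--Prasad rigidity, $N$ therefore contains isometric copies of $E(W)$ and of $j$ pieces $E(V)$, with disjoint interiors. Adding the heights of the cusp annuli, the shape $\tau$ of the belt satisfies $\Im\tau\geq j\Im\tau(V)$. The square of the normalized length of its meridian is thus
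\[ \frac{|\tau|^2}{\Im\tau}\ \ge\ \Im\tau\ \ge\ j\Im\tau(V), \]
whatever the tangle $S$ may be.

Choose a compact connected submanifold $X$ of the interior of $E(W)$ that carries its fundamental group. For some $\varepsilon>0$, the set $X$ lies in the $\varepsilon$--thick part of every hyperbolic manifold containing $E(W)$ isometrically.

Suppose the claim fails. Then there are diagrams $D_j$ as above, with $j\to\infty$, in which $h(e)\ge0$. Theorem~\ref{Thm:Uniform} gives embeddings of $X$ in their complements, with bilipschitz constants tending to $1$. After normalization and passage to a subsequence, the developing maps on the universal cover of $X$ converge to an orientation-preserving local isometry. Hence the holonomies restricted to $\pi_1E(W)$ converge, up to conjugacy, to the holonomy of $E(W)$. So $h(e)$ converges to a negative number, a contradiction.
\end{proof}

\subsection{Counting diagrams}
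Let $\D_n$ be the set of prime reduced alternating knot diagrams with $n$ crossings, up to isotopy of the sphere, and let $d_n=|\D_n|$. The next lemma is a case of the pattern theorem for such diagrams; see \cite[Theorem~2]{Chapman} and~\cite{BGR}. We include a proof for completeness.

\begin{lemma}\label{Lem:Count}
Let $P$ be the tangle of Proposition~\ref{Prop:Pattern}. There are $\delta>0$ and $\theta<1$ such that, for all large $n$, at most $\theta^nd_n$ diagrams in $\D_n$ contain fewer than $\delta n$ copies of $P$.
\end{lemma}

\begin{proof}
We first show that $\mu=\lim d_n^{1/n}$ exists. Take $D\in\D_n$ and $D'\in\D_{n'}$, with $n,n'\ge3$, and remove a crossing from each. In each remaining tangle, the two arcs join adjacent ends. Glue the two tangles, rotating one so that the result is a knot, and switching its crossings if necessary so that the result is alternating. This gives an element of $\D_{n+n'-2}$.

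We can recover $D$ and $D'$ from this element, given the four edges along which we glued and a bounded amount of further data. Hence
\[ d_{n+n'-2}\ \ge\ \frac{d_n\,d_{n'}}{B\,(n+n')^4} \]
for a constant $B$. The number of planar maps grows at most exponentially, so the de~Bruijn--Erd\H os extension of Fekete's lemma~\cite{dBE} shows that $\mu$ exists and is finite.

Suppose $P$ has $r+1$ crossings. Since $P$ is connected, a given crossing of any diagram lies in at most $4(r+1)$ copies of $P$. Put $R=1+4(r+1)^2$ and $s=\lceil\delta n\rceil$. Let $b_n$ be the number of diagrams in $\D_n$ with fewer than $\delta n$ copies of $P$.

Take such a diagram, choose $s$ of its crossings, and replace each by a copy of $P$, rotated so as to preserve alternation. The arcs of $P$ join opposite corners, so the result is a knot diagram, and it lies in $\D_{n+rs}$. A diagram has at most $4n$ symmetries, so there are at least $b_n\binom ns/(4n)$ inequivalent choices.

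Every copy of $P$ in the result either was present before or shares a crossing with an inserted copy. So the result contains at most $Rs$ copies. We recover the original diagram and the chosen crossings by saying which copies were inserted, and this can be done in at most $2^{Rs}$ ways. Therefore
\[ b_n\binom ns\ \le\ 4n\,2^{Rs}\,d_{n+rs}. \]
Since $\binom ns\geq(n/s)^s$, we get
\[ \limsup_{n\to\infty} b_n^{1/n}\ \le\ \mu\,\bigl(\delta\,2^R\mu^r\bigr)^\delta. \]
For small $\delta$, the right side is less than $\mu$.
\end{proof}

\begin{theorem}\label{Thm:Generic}
There are constants $c>0$ and $\theta<1$ such that the following holds for all large $n$. Among the prime reduced alternating knot diagrams with $n$ crossings, all but a fraction at most $\theta^n$ represent hyperbolic knots and have at least $cn$ negative edges.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Count}, all but a fraction at most $\theta^n$ of the diagrams contain at least $\delta n$ copies of $P$. By Proposition~\ref{Prop:Pattern}, these diagrams represent hyperbolic knots, and each copy contributes a negative edge. A copy of $P$ is determined by the position and direction of its edge $e$, so each edge is counted at most twice. Take $c=\delta/2$.
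\end{proof}

\subsection{The size of the failure}
Our proof does not give explicit values for the twisting parameters or for $k$ and $L$. The negative imaginary parts that it produces are small, as \eqref{Eqn:Limit} shows. This leaves room for a coarse version of Conjecture~\ref{Conj:TT}.

\begin{question}
Is $h(e)$ bounded below by a universal constant, over all edges of all reduced alternating diagrams of hyperbolic links? What is the smallest crossing number at which a negative edge occurs?
\end{question}

\end{document}
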